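\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\indent Theorem}
\newtheorem{proposition}{\indent Proposition}
\newtheorem{lemma}{\indent Lemma}
\newtheorem{corollary}{\indent Corollary}

\def\kraj{\hfill\rule{6pt}{6pt}\medskip}
\def\proof{\textbf{Proof:} }
\def\Hom{\mathop{\rm Hom}\nolimits}
\def\End{\mathop{\rm End}\nolimits}
\def\Ext{\mathop{\rm Ext}\nolimits}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\kk{\Bbbk}
\def\g{\mathfrak{g}}
\def\dd{\mathfrak{d}}
\def\rr{\mathbf{r}}
\def\A{\mathcal{A}}
\def\U{\dot{\mathcal{U}}^+}
\title{On categorified quantum $sl(6)$ and $so(8)$ in arbitrary characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the simple modules of the Khovanov--Lauda--Rouquier algebras of types $A_5$ and $D_4$ in every characteristic $p$, and with them the $p$-canonical bases of these types. The decomposition numbers are those of $SL_2$. It follows that, for any given prime $p$, the canonical basis of a simply laced Dynkin type is categorified in characteristic $p$ if and only if the type is $A_n$ with $n\le 4$.
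\end{abstract}

\noindent{\small \textbf{Keywords: } categorification; quantum groups; canonical basis; decomposition numbers; cluster algebras}

\section{Introduction}

The diagrammatic categories of Khovanov--Lauda \cite{kl} and Rouquier \cite{ro} categorify the positive half $U_q^+(\g)$ of a quantum group. If $\g$ is simply laced and the coefficients form a field of characteristic zero, their indecomposable objects give Lusztig's canonical basis \cite{ro,vv}. The relations have integer coefficients, and thick calculus makes the divided powers available over $\Z$. Sto\v si\'c proved thick Reidemeister moves for adjacent colors \cite{st2}, and used them to show that for $\mathfrak{sl}_3$ the indecomposable objects over $\Z$ still give the canonical basis \cite{st1}.\\

In higher rank the answer depends on the coefficients. Over a field of characteristic $p$ the indecomposable objects give the \emph{$p$-canonical basis}, and the simple modules of the Khovanov--Lauda--Rouquier (KLR) algebras give its dual. Kleshchev and Ram \cite{kr} conjectured that in finite type these bases do not depend on $p$. This holds in types $A_n$ with $n\le4$, where all simple modules are cluster monomials \cite{mcn}. Williamson \cite{wi} gave a counterexample in type $A_5$ for $p=2$, and one in type $A_{8p-1}$ for each $p$. To our knowledge it was open whether a single Dynkin type can fail for infinitely many primes, and the $p$-canonical basis had not been determined in any simply laced type where the conjecture fails.\\

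In this paper we determine it in the two minimal such types, $A_5$ and $D_4$, for all $p$ and all weights. To a seed with a double arrow we attach a simple module $L$. We prove that the subquotients of sums of copies of its $n$-th power form a category equivalent to the polynomial representations of $GL_2$ of degree $n$ (Theorem \ref{t1}). In types $A_5$ and $D_4$, every simple module is a cluster monomial or the product of a cluster monomial with one of the simple modules so obtained (Theorem \ref{t2}). Hence all decomposition numbers in these types are decomposition numbers of $SL_2$.

As a consequence, \emph{every} prime violates the Kleshchev--Ram conjecture in every simply laced Dynkin type other than $A_1,\dots,A_4$. In particular, the result of \cite{st1} does not extend to $\mathfrak{sl}_6$, even after inverting finitely many primes. We also get a corrected conjecture in types $A_5$ and $D_4$: the decomposition matrix of weight $\beta$ is trivial if all coefficients of $\beta$ are less than $2p$, and in type $A_5$ this bound is sharp. In larger types we find infinite families of decomposition numbers, but not all of them.\\

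We rely on the monoidal categorification of cluster algebras by Kang, Kashiwara, Kim and Oh \cite{kkko}, in the form valid in all characteristics due to McNamara \cite{mcn}. Simple modules with non-simple square go back to Leclerc \cite{le}, and Baumann \cite{ba} studied related families of canonical basis elements in types $A_5$ and $D_4$. For $p=0$ our character formula involves Chebyshev polynomials. These are known to describe the dual canonical basis of the Kronecker cluster algebra \cite{la}; see \cite{qin} for reductions of such bases to subquivers. The use of a symmetric group action follows the imaginary Schur--Weyl duality of Kleshchev and Muth in affine type \cite{km}. Our basic exact sequence is modelled on the Euler sequence in the coherent Satake category \cite{cw}. The tubular nature of $A_5$ and $D_4$ was discovered by Geiss, Leclerc and Schr\"oer in their study of the semicanonical basis \cite{gls1}.

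Sections \ref{s2} and \ref{s3} contain the background and the statements of the two theorems, which are proved in Sections \ref{s4} and \ref{s5}. Section \ref{s6} derives the consequences for decomposition numbers.

\section{$U_q^+(\g)$ and its cluster structure}\label{s2}

Let $\g$ be a simple Lie algebra of type $A$, $D$ or $E$, with simple roots $\alpha_i$ and $(\alpha_i,\alpha_i)=2$. Let $K_q$ be the graded dual of the divided power form of $U_q^+(\g)$. Setting $q=1$ and extending scalars to $\Q$ gives a polynomial ring $K$. It is a cluster algebra, with frozen variables not inverted \cite{gls2}. Distinct cluster variables are non-associate primes of $K$ \cite{gls3}. We write $(b_{ik})$ for the exchange matrix of a seed, and $[a]_+=\max(a,0)$.

In types $A_5$ and $D_4$ the mutable part of a seed is mutation equivalent to the quiver $E_8^{(1,1)}$, respectively $E_6^{(1,1)}$ \cite{gls1,bg}. These two quivers contain a double arrow. They are connected and mutation finite, so no quiver in their mutation classes has more than two arrows between two vertices \cite{do}.

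\subsection{Kronecker seeds}

A \emph{Kronecker seed} is a seed with two chosen mutable variables $x_0,x_1$ such that $b_{x_0,x_1}=2$. We call all its other variables \emph{passive}. Mutating alternately at the two chosen vertices gives distinct variables $x_m$, $m\in\Z$, and seeds $\Sigma_m$ containing $x_m,x_{m+1}$, with $b_{x_m,x_{m+1}}=2$. The exchange relations are
\begin{equation}\label{ex}
x_{m-1}x_{m+1}=u_mx_m^2+v_m,
\end{equation}
where $u_m,v_m$ are coprime passive monomials. The mutation rule for matrices gives
\begin{equation}\label{co}
u_{m-1}u_{m+1}v_m^2=v_{m-1}v_{m+1}.
\end{equation}

\begin{lemma}\label{alg}
Only finitely many $u_k$ differ from $1$. Put
\[
\mu_m=\prod_{k>m}u_k,\qquad \nu_m=\prod_{k<m}u_k,\qquad \delta=\prod_k u_k=\mu_m\nu_{m+1}.
\]
There are $\ell\in K$ and passive monomials $\kappa_m$ such that, for all $m$,
\begin{equation}\label{ell}
\ell x_m=\mu_mx_{m+1}+\nu_mx_{m-1},\qquad x_{m-1}x_{m+2}=u_mu_{m+1}x_mx_{m+1}+\kappa_m\ell .
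\end{equation}
\end{lemma}

\proof Fix a passive variable, and let $a_m$ be its exponent in $u_m/v_m$. By (\ref{co}), $a_{m-1}+a_{m+1}=2\min(a_m,0)$, so the sequence is concave. If no $a_m$ is positive, it is linear and bounded above, hence constant. Otherwise there is $c$ with $a_c,a_{c+1}\ge0$, because $a_m>0$ implies $a_{m+1}=-a_{m-1}$. Then $a_{c-1},a_{c+2}\le 0$, and by concavity $a_k\le0$ for all $k\ne c,c+1$. This proves the first claim, and shows that $\mu_{m+1}$ and $\nu_m$ are coprime.

By (\ref{co}) the ratio $\nu_mv_m/\mu_{m+1}v_{m+1}$ does not depend on $m$. Our variable has exponent $0$ in it (in the second case take $m=c$). So the ratio is $1$, and $\kappa_m=v_m/\mu_{m+1}=v_{m+1}/\nu_m$ is a monomial. Put
\[
\ell_m=\frac{\mu_mx_{m+1}^2+\nu_{m+1}x_m^2+\nu_mv_m}{x_mx_{m+1}}.
\]
By (\ref{ex}), $\ell_mx_m=\mu_mx_{m+1}+\nu_mx_{m-1}$ and $\ell_mx_{m+1}=\mu_{m+1}x_{m+2}+\nu_{m+1}x_m$. Hence $\ell=\ell_m$ does not depend on $m$. It lies in $K$, since $\ell x_0$ and $\ell x_1$ do. The second formula in (\ref{ell}) is the product of the relations (\ref{ex}) for $m$ and $m+1$, divided by $x_mx_{m+1}$. \kraj

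We shift the numbering so that $u_k=1$ for $k\le0$. This does not change $\ell$ or $\delta$. For $a,b\ge0$ define cluster monomials
\[
y_{a,b}=\delta^ax_{a-b}\quad(a\le b),\qquad y_{a,b}=\delta^b\mu_0\mu_1\cdots\mu_{a-b-1}\,x_{a-b}\quad(a\ge b).
\]
Then
\begin{equation}\label{yy}
\ell\, y_{a,b}=y_{a+1,b}+y_{a,b+1},\qquad \delta\, y_{a,b}=y_{a+1,b+1},\qquad y_{0,b}=x_{-b}.
\end{equation}
Note that $x_0$ divides $y_{a,b}$ only if $a=b$.

\subsection{Characters of $GL_2$}

Let $p$ be a prime or zero. Define polynomials $\chi_n^p$ by
\[
\chi_n^p(s+t,st)=\sum_i s^it^{n-i},
\]
where $i$ runs over the indices with $\binom ni\ne0$ in characteristic $p$. This is the character of the simple $GL_2$-module of highest weight $(n,0)$. For $p=0$ it is a homogenized Chebyshev polynomial of the second kind. We have
\begin{equation}\label{dec}
\chi^0_n(\ell,\delta)=\sum_{0\le 2j\le n}d^p_{n,j}\,\delta^j\,\chi^p_{n-2j}(\ell,\delta),
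\end{equation}
where $d^p_{n,j}$ is the multiplicity of the simple $SL_2$-module of highest weight $n-2j$ in the Weyl module of highest weight $n$. It is $0$ or $1$, since the weight spaces of the Weyl module are one-dimensional.

\section{The category $\U$ and its simple modules}\label{s3}

Let $\kk$ be an algebraically closed field of characteristic $p\ge0$. Let $R(\beta)$ be the KLR algebras of $\g$ over $\kk$, with $Q_{ij}(u,v)=\pm(u-v)$ for adjacent colors \cite{kl,ro}. Write $\U$ for the category of their finitely generated graded projective modules. For $\g=\mathfrak{sl}_n$ this is the category $\U_n$ of \cite{st2}, taken over $\kk$. The signs in the relations do not matter, as the Dynkin diagram is a tree.

Apart from projective covers, our modules are finite-dimensional. They are graded by $\frac12\Z$, and $q$ denotes the grading shift. Maps have degree zero unless stated otherwise, and $\simeq$ means isomorphism up to a shift. For $M,N$ of weights $\beta,\gamma$ we write
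\[
MN=q^{(\beta,\gamma)/2}\,M\circ N
\]
for the normalized convolution product. It is exact in both factors, and $(MN)^*\cong N^*M^*$. Every simple module has a unique self-dual shift.

For every $\kk$ the graded Grothendieck ring is $K_q$, with $q^{1/2}$ adjoined and the product rescaled as above \cite{kl}. Duality induces an anti-automorphism of it, the bar involution. We write $[M]_q$ for the class of $M$ in this ring and $[M]$ for its class in $K$. The self-dual simple modules give the dual $p$-canonical basis. For $p=0$ it is the dual canonical basis \cite{ro,vv}.

\subsection{R-matrices}

A simple module $X$ is \emph{real} if $XX$ is simple. The following facts hold over any field; see \cite{kkk,kkko0} and \cite[Sections 2--4]{kkko}.

\begin{itemize}
\item[(R1)] For simple $M,N$ there is a nonzero homogeneous map $\rr_{M,N}:MN\to NM$, of degree $\Lambda(M,N)$. These maps satisfy the Yang--Baxter equation. The number $\dd(M,N)=\frac12(\Lambda(M,N)+\Lambda(N,M))$ is a nonnegative integer. If it is zero, then $\rr_{N,M}\rr_{M,N}$ is a nonzero scalar.

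\item[(R2)] Let $X,N_1,\dots,N_t$ be simple and $W=N_1\cdots N_t$. Every composition factor $S$ of $W$ satisfies
\[
\Lambda(X,S)\le\sum\Lambda(X,N_i),\qquad \Lambda(S,X)\le\sum\Lambda(N_i,X),
\]
with equalities if $W$ is simple. Let $\rho:XW\to WX$ be the composite of the $\rr_{X,N_i}$. Then $\rho(XN)\subset NX$ for every submodule $N\subset W^{\oplus c}$. If $S\subset W$ is simple and the first inequality is an equality, then $\rho(XS)\ne0$. (The last two statements hold because $\rho$ is the leading term of the R-matrix with spectral parameter, which is natural in $W$.)

\item[(R3)] Let $X$ be real and $N$ simple. Then $XN$ and $NX$ have simple heads $X\nabla N$ and $N\nabla X$. The head of each product is the image of $\rr$ and, up to shift, the socle of the other product. The maps $N\mapsto X\nabla N$ and $N\mapsto N\nabla X$ are injective. The head $X\nabla N$ occurs once in $XN$, and it is the only composition factor $S$ with $\Lambda(X,S)=\Lambda(X,N)$. Likewise $N\nabla X$ occurs once and is the only one with $\Lambda(S,X)=\Lambda(N,X)$. The product $XN$ is simple if and only if $\dd(X,N)=0$, and then we say that $X$ and $N$ \emph{commute}.
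\end{itemize}

If $M,N$ are self-dual and simple, and one of them is real, then the head and the socle of $MN$ are self-dual modules shifted by $q^{-\Lambda(M,N)/2}$ and $q^{\Lambda(N,M)/2}$, respectively. By (R2), a real module that commutes with all $N_i$ commutes with every composition factor of $N_1\cdots N_t$.

\begin{lemma}\label{div}
Let $X$ be real, $N$ simple, and $[N]=[X]f$ with $f\in K$. Then $N\simeq XN'$ for a simple module $N'$ of class $f$.
\end{lemma}

\proof Write $f=\sum a_i[N_i]$ with distinct simple $N_i$ and $a_i\neq0$, and let $\Lambda(X,N_1)$ be maximal. By (R2) and (R3), $X\nabla N_1$ occurs in no $XN_i$ with $i\ne1$. So $N\simeq X\nabla N_1$. In the same way $N\simeq N_j\nabla X$, where $\Lambda(N_j,X)$ is maximal. Thus $\Lambda(N,X)\ge\Lambda(N_1,X)$. As $N$ occurs in $N_1X$, this gives $N\simeq N_1\nabla X$. So $N$ is both the head and the socle of $XN_1$, and occurs once. Hence $XN_1\simeq N$. \kraj

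The next proof adapts an argument of Kleshchev and Sheth for symmetric groups \cite{ks}.

\begin{lemma}\label{self}
If $S$ is simple, every exact sequence $0\to S\to E\to S\to0$ with maps of degree zero splits.
\end{lemma}

\proof We use induction on the weight $\beta$ of $S$. Choose $i$ with $e=\varepsilon_i(S)>0$, and let $\Delta$ be the restriction to $R(\beta-e\alpha_i)\otimes R(e\alpha_i)$. By \cite[Section 3.2]{kl}, $\Delta S=S'\boxtimes L(i^e)$ with $S'$ simple, and $\Delta(S'\circ L(i^e))=\Delta S$. Symmetric polynomials of positive degree in $R(e\alpha_i)$ act on $\Delta E$ by endomorphisms of positive degree, hence by zero. The quotient of $R(e\alpha_i)$ by them is $\End_\kk L(i^e)$. So $\Delta E=E'\boxtimes L(i^e)$ for a self-extension $E'$ of $S'$, which splits by induction. A complement to $\Delta S$ in $\Delta E$ generates a quotient of $S'\circ L(i^e)$ inside $E$. This is a proper submodule mapping onto the quotient $S$. \kraj

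\subsection{Cluster monomials and $g$-vectors}

\begin{proposition}\label{mc}\cite{kkko,mcn}
Every cluster monomial $z$ is the class of a self-dual real simple module $\langle z\rangle$, whose graded class does not depend on $p$. If $M_i$ are the modules of a seed and $M_k'$ is the mutation of $M_k$, then $\dd(M_k,M_k')=1$ and
\[
M_k\nabla M_k'\simeq\prod_iM_i^{[-b_{ik}]_+},\qquad M_k'\nabla M_k\simeq\prod_iM_i^{[b_{ik}]_+}.
\]
\end{proposition}

The second sentence passes from $p=0$ to all $p$, because the head and $\dd$ can be read off from $[M_kM_k']_q$. We also call the modules $\langle z\rangle$ cluster monomials. The frozen ones commute with all simple modules. Indeed, products of cluster variables span $K$, so every simple module occurs in such a product.

Following Kashiwara and Kim \cite{kk}, fix a seed and write $M(\mathbf a)=\prod M_i^{a_i}$. Let $N$ be simple. By the Laurent phenomenon, for large $\mathbf a$ we have $N\nabla M(\mathbf a)\simeq M(\mathbf b)$ for some $\mathbf b$. Put $g(N)=\mathbf b-\mathbf a$. By (R3) this does not depend on $\mathbf a$, it determines $N$ up to shift, and
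\begin{equation}\label{gadd}
g(N\nabla M(\mathbf c))=g(N)+\mathbf c .
\end{equation}

Let $e_i$ be the standard basis vectors, $\mathbf b_\pm=\sum_i[\pm b_{ik}]_+e_i$, and $\bar g=g-g_ke_k$. After mutation at $k$ the vector $g=g(N)$ becomes
\begin{equation}\label{trop}
g'=\bar g+g_k(\mathbf b_--e_k)\quad\text{if }g_k\ge0,\qquad g'=\bar g+g_k(\mathbf b_+-e_k)\quad\text{if }g_k\le0 .
\end{equation}
We recall why. By (\ref{gadd}) we may assume that all $g_i$ with $i\ne k$ are large. If $g_k\ge0$, then $N\simeq M(g)$, and $N(M_k')^{g_k}$ maps onto $M(\bar g+g_k\mathbf b_-)$. If $g_k\le0$, then $(M_k')^{-g_k}M(\bar g+g_k\mathbf b_+)$ has $g$-vector $g$, so it is $N$.

\subsection{Main results}

For a Kronecker seed we put $X_m=\langle x_m\rangle$, $Y_{a,b}=\langle y_{a,b}\rangle$ and $C=\langle\delta\rangle$. Let $V=\kk^2$.

\begin{theorem}[Kronecker seeds]\label{t1}
Let $\g$ be of type $A$, $D$ or $E$, and fix a Kronecker seed. There is a self-dual simple module $L$ of class $\ell$. Let $\A_n$ be the category of subquotients of finite direct sums of copies of $L^n$. Then $\A_n$ is equivalent to the category of finite-dimensional polynomial representations of $GL_2$ of degree $n$ over $\kk$, with $L^n$ corresponding to $V^{\otimes n}$.

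The simple module $L_n$ corresponding to the highest weight $(n,0)$ satisfies
\[
[L_n]=\chi_n^p(\ell,\delta),\qquad [L_n]_q=\chi^p_n([L]_q,[C]_q),
\]
and $L_nM$ is simple for every passive monomial $M$.
\end{theorem}

\begin{theorem}[Classification]\label{t2}
Let $\g$ be of type $A_5$ or $D_4$, and let $p$ be arbitrary. Up to shift, every simple module is either a cluster monomial or a module $L_nM$, where $n\ge1$, $L_n$ comes from a Kronecker seed, and $M$ is a passive monomial of that seed.
\end{theorem}

Different Kronecker seeds may give the same module. This will cause no difficulty.

\section{Proof of Theorem \ref{t1} -- Kronecker seeds}\label{s4}

The idea is that the $Y_{a,b}$ behave like weight spaces for $L$. Multiplication by $Y_{0,0}$ will give a fibre functor, and we shall identify its group with $GL_2$.

\subsection{The module $L$}

\begin{lemma}\label{L}
There is a self-dual simple module $L$ of class $\ell$, and it commutes with all passive monomials. The number $\Lambda(L,Y_{a,b})$ does not depend on $a,b$. After shifting the gradings of the $Y_{a,b}$, there are exact sequences
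\begin{equation}\label{seq}
0\to Y_{a+1,b}\to LY_{a,b}\to Y_{a,b+1}\to0
\end{equation}
with maps of degree zero, in which $Y_{a,b+1}$ is the head of $LY_{a,b}$.
\end{lemma}

\proof Let $W=X_{-1}X_2$. By (\ref{ell}),
\[
[W]x_0=u_0u_1x_0^2x_1+\kappa_0\mu_0x_1+\kappa_0\nu_0x_{-1},
\]
a sum of three cluster monomials. The composition factors of $W$ partition this sum into parts divisible by $x_0$. Neither of the last two terms is divisible by $x_0$. So either $W$ is simple, or it has a composition factor of class $\kappa_0\ell$. In the first case $X_{-1}$ commutes with $X_0$ and $X_2$. Then it commutes with the factor $\langle u_1x_1^2\rangle$ of $X_0X_2$, hence with $X_1$, contrary to $\dd(X_{-1},X_1)=1$. So we are in the second case, and Lemma \ref{div} gives $L$.

Passive monomials commute with $X_{-1}$ and $X_2$, hence with $L\langle\kappa_0\rangle$, hence with $L$. By (\ref{ell}), $L\langle\kappa_m\rangle$ is a composition factor of $X_{m-1}X_{m+2}$. So (R2) gives
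\[
\dd(L,X_m)\le\dd(X_{m-1},X_m)+\dd(X_{m+2},X_m)=1 .
\]
Since $LX_m$ has length two, equality holds. Thus also $\dd(L,Y_{a,b})=1$.

Suppose that $L\nabla X_m\simeq\langle\mu_mx_{m+1}\rangle$. The module $LX_mX_{m+1}\simeq LX_{m+1}X_m$ has a simple head, which then has class $\mu_mx_{m+1}^2$. But this head is also $(L\nabla X_{m+1})\nabla X_m$. By (\ref{ell}) and Proposition \ref{mc}, that has class $\nu_{m+1}x_m^2$ or $\mu_{m+1}v_{m+1}$, a contradiction. Therefore the head of $LY_{a,b}$ is a shift of $Y_{a,b+1}$, and
\[
[L]_q[Y_{a,b}]_q=q^{\lambda_{a,b}+1}[Y_{a+1,b}]_q+q^{\lambda_{a,b}}[Y_{a,b+1}]_q,\qquad \lambda_{a,b}=-\tfrac12\Lambda(L,Y_{a,b}).
\]
The bar involution gives the product in the other order. In the bar-invariant element $[L]_q[Y_{a,b}]_q[L]_q$, the coefficients of $[Y_{a+2,b}]_q$ and $[Y_{a,b+2}]_q$ are thus $q^{\lambda_{a,b}-\lambda_{a+1,b}}$ and $q^{\lambda_{a,b}-\lambda_{a,b+1}}$. So $\lambda_{a,b}=\lambda$ is constant. It remains to shift $Y_{a,b}$ by $q^{(a+b)\lambda+a}$. \kraj

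We keep these shifts from now on. The $Y_{a,b}$ are pairwise non-isomorphic, even up to shift. All composition factors of $L^nY_{a,b}$ are among the unshifted modules $Y_{a+i,b+j}$ with $i+j=n$. Hence no simple module occurs in $L^n$ with two different shifts. As $L^n$ is self-dual, so are all its composition factors.

\subsection{The symmetric group}

By (\ref{seq}), the module $LLY_{a,b}$ has submodules
\[
F=Y_{a+2,b}\ \subset\ G=LY_{a+1,b}\ \subset\ F'\ \subset\ LLY_{a,b},
\]
with successive quotients $Y_{a+1,b+1}$, $Y_{a+1,b+1}$ and $Y_{a,b+2}$.

\begin{lemma}\label{sym}
A suitable multiple $\tau$ of $\rr_{L,L}$ is an involution of degree zero, and so defines an action of $S_n$ on $L^n$. For all $a,b$, it preserves $F$ and $F'$, acts as the identity on $F$ and on $LLY_{a,b}/F'$, and induces an isomorphism $G/F\to F'/G$.
\end{lemma}

\proof The map $\rr_{L,L}$ induces a nonzero homogeneous endomorphism of $LLY_{a,b}$. No composition factor occurs there with two shifts, so $\Lambda(L,L)=0$. The endomorphism preserves $F$ and $F'$, since neither shares a composition factor with the corresponding quotient. By (R1) the square of $\rr_{L,L}$ is a nonzero scalar. Normalize $\tau$ to be the identity on $F$ for $a=b=0$. Then $\tau^2=1$, and the Yang--Baxter equation gives the action of $S_n$.

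Consider the map $\rho:L(LY_{a,b})\to(LY_{a,b})L$ of (R2). Up to a scalar it is $\tau$ followed by $1_L\otimes\rr_{L,Y_{a,b}}$, and the latter map kills $G$. On the other hand $\rho(G)\neq0$ by (R2), because
\[
\Lambda(L,Y_{a+1,b})=\Lambda(L,L)+\Lambda(L,Y_{a,b}).
\]
Hence $\tau G\ne G$, which gives the isomorphism $G/F\to F'/G$.

On $F$ and on $LLY_{a,b}/F'$ the map $\tau$ acts by signs, so we are done if $p=2$. Otherwise let $N\subset LL$ be the $(-1)$-eigenspace. As $\tau$ is not a scalar on $F'/F$, we have $[N]x_0=y_{1,1}$ or $[N]x_0=y_{1,1}+y_{0,2}$. The second element is not divisible by $x_0$. So $[N]=\delta$, and $NY_{a,b}\simeq Y_{a+1,b+1}$ for all $a,b$. Thus both signs are $+1$. \kraj

\subsection{The tensor space}

Let $P_{a,b}$ be the projective cover of $Y_{a,b}$, and put
\[
\Phi(W)=\bigoplus_{a,b}\Hom(P_{a,b},W).
\]
This is an exact functor. For a subquotient $W$ of a sum of copies of $L^nY_{a,b}$, the dimension of $\Phi(W)$ is the length of $W$. We say that the summand indexed by $(a+i,b+j)$ has \emph{weight} $(i,j)$.

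Let $\xi,\eta$ be a basis of $V$. Words in $\xi,\eta$ of length $n$ form a basis of $V^{\otimes n}$. Those with $i$ letters $\xi$ and $j$ letters $\eta$ span the weight space $V_{i,j}$. We order words lexicographically \emph{from the right}, with $\xi<\eta$. The smallest word in $V_{i,j}$ is $\eta^j\xi^i$.

Apply (\ref{seq}) $n$ times to $L^nY_{a,b}$, starting from the right. This gives a composition series indexed by words in the above order, where $\xi$ records passing to the submodule and $\eta$ to the quotient. So every nonzero weight vector of $\Phi(L^nY_{a,b})$ has a \emph{leading word}, the first step of the series that contains it.

\begin{lemma}\label{ten}
There is an isomorphism of $S_n$-modules $V^{\otimes n}\to\Phi(L^nY_{a,b})$ that sends each word $w$ to a weight vector with leading word $w$. It is unique up to rescaling the weight spaces.
\end{lemma}

\proof Let $v$ have leading word $w'w_kw_{k+1}w''$, and let $\tau_k$ be the transposition $(k,k+1)$. The words ending in $w''$ form an interval. It corresponds to a $\tau_k$-stable subquotient $L^{k-1}(LLY_{a',b'})$, to which Lemma \ref{sym} applies. If $w_k=w_{k+1}$, then $\tau_kv-v$ is zero or has a smaller leading word. If $w_kw_{k+1}=\eta\xi$, then $\tau_kv$ has leading word $w'\xi\eta w''$.

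A vector with leading word $\eta^j\xi^i$ is unique up to a scalar. By the first statement it is fixed by $S_j\times S_i$, so it defines an $S_n$-map from $V_{i,j}$. Every word in $V_{i,j}$ is obtained from $\eta^j\xi^i$ by moves $\eta\xi\mapsto\xi\eta$. By the second statement the map is triangular and invertible. \kraj

We use this isomorphism as an identification. For a submodule $N\subset(L^n)^{\oplus c}$ put
\[
U^{a,b}(N)=\Phi(NY_{a,b})\subset(V^{\otimes n})^{\oplus c}.
\]
This subspace is a sum of weight spaces, so it does not depend on the rescaling.

\begin{lemma}\label{mon}
We have $U^{a,b}(NL)=U^{a,b}(N)\otimes V$.
\end{lemma}

\proof We use repeatedly that $V_{i,j}$ is generated over $S_n$ by $\eta^j\xi^i$.

\emph{Step 1.} The inclusion $L^nY_{a+1,b}\subset L^{n+1}Y_{a,b}$ commutes with $S_n$, and sends $\eta^j\xi^i$ to a multiple of $\eta^j\xi^{i+1}$. So on each weight space it is a nonzero multiple of $v\mapsto v\otimes\xi$. Therefore
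\begin{equation}\label{a}
U^{a+1,b}(N)\otimes\xi\subset U^{a,b}(NL).
\end{equation}

\emph{Step 2.} Filter $W=L^nY_{a,b}$ by the submodules
\[
W_i=\sum_{\sigma\in S_n}\sigma(L^{n-i}Y_{a+i,b}).
\]
The space $\Phi(L^{n-i}Y_{a+i,b})$ is spanned by the words ending in $\xi^i$. So $\Phi(W_i)$ is spanned by the words with at least $i$ letters $\xi$. Put $j=n-i$. By Lemma \ref{self},
\begin{equation}\label{fil}
W_i/W_{i+1}=V_{i,j}\otimes Y_{a+i,b+j}.
\end{equation}
The induced filtration of $NY_{a,b}$ has quotients $U^{a,b}(N)_{i,j}\otimes Y_{a+i,b+j}$. Multiply by $L$ on the left, apply $\Phi$, and take the weight $(i,j+1)$. We get an exact sequence
\[
0\to V_{i,j}\to V_{i,j+1}\to V_{i-1,j+1}\to0,
\]
compatible with $S_n$ acting on the last $n$ letters. Its $c$-fold sum restricts to an exact sequence of the corresponding weight spaces of $U^{a,b}(N)$, $U^{a,b}(LN)$ and $U^{a,b}(N)$.

The first map sends $\eta^j\xi^i$ into $\Phi(L^{j+1}Y_{a+i,b})$, whose part of weight $(i,j+1)$ is spanned by $\eta^{j+1}\xi^i$. So it is a multiple of $v\mapsto\eta\otimes v$. The word $\xi\eta^{j+1}\xi^{i-1}$ lies in $\Phi(L\cdot L^{j+1}Y_{a+i-1,b})$, so the second map sends it to a multiple of $\eta^{j+1}\xi^{i-1}$. Hence the second map is a multiple of $\xi\otimes v\mapsto v$.

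By (R2), the cyclic permutation of the factors of $L^{n+1}$ maps $LN$ onto $NL$. We conclude that
\begin{equation}\label{b}
U^{a,b}(N)\otimes\eta\subset U^{a,b}(NL),\qquad v\otimes\xi\in U^{a,b}(NL)\ \Rightarrow\ v\in U^{a,b}(N).
\end{equation}

\emph{Step 3.} Let $d(a,b)=\dim U^{a,b}(N)$ be the length of $NY_{a,b}$. The modules $LNY_{a,b}$ and $NLY_{a,b}$ have the same length, so $2d(a,b)=d(a+1,b)+d(a,b+1)$. By (\ref{yy}), $d(a+1,b+1)=d(a,b)$. Thus $d$ is an affine function of $a-b\in\Z$. It is bounded, hence constant.

By (\ref{a}) and (\ref{b}) we have $U^{a+1,b}(N)\subset U^{a,b}(N)$, so these spaces are equal. The same two formulas now give $U^{a,b}(N)\otimes V\subset U^{a,b}(NL)$. Both sides have dimension $2d(a,b)$. \kraj

\subsection{The group}

The functor $N\mapsto\Phi(NY_{0,0})$ is exact and faithful on $\A_n$. Let $B_n$ be the algebra of those endomorphisms of $V^{\otimes n}$ that preserve $U^{0,0}(N)$ for all $c$ and all $N\subset(L^n)^{\oplus c}$. By Tannakian reconstruction \cite[Lemmas 2.12, 2.13]{dm}, our functor is an equivalence from $\A_n$ to the finite-dimensional $B_n$-modules. If the module attached to $N$ has weight multiplicities $m_{i,j}$, then
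\begin{equation}\label{wt}
[N]x_0=\sum m_{i,j}\,y_{i,j}.
\end{equation}

The algebra $B_n$ contains the projections onto the weight spaces. It commutes with $S_n$, since graphs of endomorphisms are submodules. So $B_n$ lies in the Schur algebra $S(2,n)=\End_{S_n}(V^{\otimes n})$, and we have to prove equality.

The dual of $S(2,n)$ is the degree $n$ part of the bialgebra $\kk[\mathrm{Mat}_2]$. Let $J_n$ be the annihilator of $B_n$, and $J=\bigoplus J_n$. This is a coideal. Lemma \ref{mon} shows that $B_{n+1}\subset B_n\otimes\End V$, so $J$ is also an ideal. It therefore cuts out a closed submonoid scheme $H\subset GL_2$, which contains the diagonal torus $D$. A bi-ideal of a commutative Hopf algebra is a Hopf ideal \cite{ni}, so $H$ is a subgroup scheme. It suffices to show that $H=GL_2$, since then $J=0$.

The degree $d$ part of $\kk[H]$ is the direct limit of the coalgebras $B_{d+2e}^*$ under multiplication by $\det$. So for a finite-dimensional representation $Z$ of $H$ of degree $d$ and large $e$, the representation $Z\otimes\det^e$ comes from a $B_{d+2e}$-module. Thus it comes from an object $N$ of $\A_{d+2e}$.

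Suppose that $H\ne GL_2$. Then $H_{\rm red}$ is $D$, a Borel subgroup containing $D$, or the normalizer of $D$. If $p>0$, a high power of the Frobenius map sends $H$ into $H_{\rm red}$, bijectively on $\kk$-points. If $p=0$, then $H=H_{\rm red}$, and we use the identity map. We pull back representations along this map.

If $H_{\rm red}$ is $D$ or a Borel subgroup, pull back the character given by the first diagonal entry. We get an object $N$ with $[N]x_0=y_{i,j}$ for some $i\ne j$. This is impossible, because $x_0$ does not divide $y_{i,j}$.

If $H_{\rm red}$ is the normalizer, let $Z$ be the pullback of the regular representation of $H_{\rm red}/D=\Z/2$. It is nontrivial, and $D$ acts trivially on it. By (\ref{wt}), $[N]=2\delta^e$. So $N$ has two composition factors, both equal to the self-dual module $\langle\delta^e\rangle$, and $N$ is their direct sum by Lemma \ref{self}. But $\langle\delta^e\rangle$ corresponds to $\det^e$, again by (\ref{wt}). Hence $Z$ is trivial, a contradiction.

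We have proved that $B_n=S(2,n)$, which is the required equivalence. By (\ref{yy}) and (\ref{wt}), an object with character $\chi(s+t,st)$ has class $\chi(\ell,\delta)$. This gives $[L_n]$. By (R2), $L_n$ commutes with all passive monomials.

Finally, $C$ lies in $\A_2$. So the simple objects of $\A_n$ are the self-dual modules $L_{n-2j}C^j$, and $LC\cong CL$. The class $[L]_q^n$ decomposes into their classes with the same multiplicities as $V^{\otimes n}$. Inverting this unitriangular system gives the formula for $[L_n]_q$. \kraj

\section{Proof of Theorem \ref{t2} -- Classification}\label{s5}

We first show that any $g$-vector can be mutated so that all but two of its mutable coordinates are nonnegative. The remaining problem has rank two.

\subsection{Tubular cluster categories}

Let $\mathcal C$ be the cluster category of a complex weighted projective line of type $(2,3,6)$ for $A_5$, or $(3,3,3)$ for $D_4$. Put $l=10$, respectively $l=8$. We use the following facts \cite{bkl,bg}.

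\begin{itemize}
\item[(C1)] $\mathcal C$ is a Hom-finite $2$-Calabi--Yau triangulated category. Every rigid object can be completed to a cluster-tilting object. The basic cluster-tilting objects have $l$ summands and are connected by mutations. These induce mutations of their quivers, which are the mutable parts of our seeds.

\item[(C2)] The indecomposable objects lie in tubes. Each tube is countable and has a slope in $\Q\cup\{\infty\}$. For each slope there are three exceptional tubes, and all others are homogeneous and contain no rigid objects. Distinct tubes of the same slope are $\Ext^1$-orthogonal. An indecomposable object in a homogeneous tube has nonzero $\Ext^1$ with every indecomposable object of another slope. A rigid object of a single slope can be completed to one of that slope with $l-2$ non-isomorphic summands.
\end{itemize}

Let $T$ be cluster-tilting. Every object $Z$ is the cone of a map $f:T^1\to T^0$ in $\mathrm{add}\,T$, called a presentation. Its \emph{index} is $[T^0]-[T^1]\in\Z^l$. For presentations $f,f'$ of $Z,Z'$ put
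\[
E(f,f')=\Hom(T^1,T'^0)\big/\big(\Hom(T^0,T'^0)f+f'\Hom(T^1,T'^1)\big).
\]
This is the space of maps $Z[-1]\to Z'$ that factor through $\mathrm{add}\,T$. By \cite[Lemma 3.3]{pa},
\[
\dim\Ext^1(Z,Z')=\dim E(f,f')+\dim E(f',f).
\]
Minimal presentations are radical maps. Therefore:
\begin{itemize}
\item[$(*)$] if $f,f'$ are minimal and $T^1,T'^0$ have a common summand, then $\Ext^1(Z,Z')\ne0$.
\end{itemize}

Call $Z$ \emph{reduced} if, for every $T$, the two terms of its minimal presentation have no common summand. The indices of a reduced object transform by (\ref{trop}), after replacing $\mathcal C$ by its opposite if the sign convention requires it. This is the argument of Dehy and Keller \cite{dk}, which we recall. Let $T_k^*\to B\to T_k$ and $T_k\to B'\to T_k^*$ be the exchange triangles. If $T_k$ does not occur in $T^1$, write $T^0=T_k^a\oplus T'$ with $T_k$ not in $T'$. Then $f$ lifts to $B^a\oplus T'$. By the octahedral axiom, $Z$ is the cone of a map $T^1\oplus(T_k^*)^a\to B^a\oplus T'$. This is the first case of (\ref{trop}). The second case is dual and uses $B'$.

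The proof of the next lemma uses general presentations in the manner of \cite{df,pl}.

\begin{lemma}\label{tub}
Fix a seed and a vector $g\in\Z^l$, and transform $g$ by (\ref{trop}). There is a seed in which either $g\ge0$, or two vertices can be chosen so that all other coordinates of $g$ are nonnegative and remain so under all mutations at these two vertices.
\end{lemma}

\proof Call an indecomposable object \emph{good} if it is reduced and lies in a homogeneous tube. Only countably many indecomposables are not good. Indeed, there are countably many in exceptional tubes, and countably many choices of $T$, of a slope, and of a pair $(T^1,T^0)$ with a common summand. For each choice, by $(*)$ and (C2), all homogeneous indecomposables of that slope whose minimal presentation has these terms lie in one tube.

Let $T$ correspond to the given seed. Choose $T^0,T^1$ without common summands such that $[T^0]-[T^1]=g$. The orbits of $\mathrm{Aut}\,T^0\times\mathrm{Aut}\,T^1$ on $\Hom(T^1,T^0)$ correspond to the isomorphism classes of cones. The normal space to the orbit of $f$ is $E(f,f)$. Choose $f$ with $\dim E(f,f)$ minimal and, subject to this, such that its cone $Z$ has as many good summands as possible.

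If $f=f_1\oplus f_2$, then $E(f_1,f_2)=0$. Otherwise let $h$ represent a nonzero class. The maps $f+th$ with $t\ne0$ lie in one orbit, whose closure contains $f$. It is not the orbit of $f$, since $h$ is not tangent to that orbit. So it has larger dimension, a contradiction. Hence the summands of $Z$ are pairwise $\Ext^1$-orthogonal.

Write $Z=Z_1\oplus Z_2$ and $f=f_1\oplus f_2$, where $Z_1$ is the sum of the good summands. For $f_2'$ in a Zariski neighbourhood of $f_2$, semicontinuity gives $E(f_1,f_2')=E(f_2',f_1)=0$ and $\dim E(f_2',f_2')\le\dim E(f_2,f_2)$. By the choice of $f$, equality holds, and the cone of $f_2'$ has no good summand. So the neighbourhood is covered by countably many orbits, all of codimension $\dim E(f_2,f_2)$. Over $\mathbb C$ this forces the codimension to be zero. Thus $Z_2$ is rigid.

By $(*)$, the object $Z$ is reduced. So its indices are the transforms of $g$. If $Z_1=0$, complete $Z$ to a cluster-tilting object; the index there is nonnegative. Otherwise all summands of $Z$ have the same slope, by (C2). Complete $Z_2$ to a rigid object $\bar T$ of that slope with $l-2$ non-isomorphic summands. Then $\Ext^1(Z,\bar T)=0$. By $(*)$, for every cluster-tilting object containing $\bar T$, the coordinates of the index at the summands of $\bar T$ are nonnegative. \kraj

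\subsection{The rank two problem}

Let $N$ be simple, and apply Lemma \ref{tub} to the mutable part of $g(N)$. Suppose that the second alternative holds. The two chosen vertices are joined by $b\le2$ arrows. Under alternating mutations, the two coordinates at these vertices change by
\[
\phi(s,t)=(t+b[s]_+,\,-s),
\]
where for $b=2$ they are the coordinates at $x_m,x_{m+1}$ in $\Sigma_m$.

If $s\le0$, then $\phi(s,t)$ or $\phi^2(s,t)$ is nonnegative. Let $s>0>t$. For $b\le1$, at most two steps make the first coordinate $\le 0$. For $b=2$ there are three cases. If $s+t<0$, iterating $\phi$ lowers $s$ until $s\le0$. If $s+t>0$, iterating $\phi^{-1}$ raises $t$ until the vector is nonnegative. If $s+t=0$, the vector is fixed. So one of the following holds:
\begin{itemize}
\item[(a)] in some seed, the mutable part of $g(N)$ is nonnegative;
\item[(b)] for some Kronecker seed and some $n>0$, the vector $g(N)$ in $\Sigma_{-1}$ has coordinates $(n,-n)$ at $x_{-1},x_0$, and its other mutable coordinates are nonnegative.
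\end{itemize}

We compute $g(L_n)$ in $\Sigma_{-1}$. The weight $(0,n)$ occurs in the representation attached to $L_n$, and it is at the top of the filtration (\ref{fil}). Hence
\begin{equation}\label{head}
L_n\nabla X_0\simeq Y_{0,n}\simeq X_{-n}.
\end{equation}
Since $u_k=1$ for $k\le0$, formula (\ref{trop}) shows that $g(X_{-n})$ has coordinates $(n,1-n)$ at $x_{-1},x_0$, and zero elsewhere. By (\ref{gadd}), $g(L_n)$ has coordinates $(n,-n)$ there, and zero elsewhere.

In case (b), the mutable part of $g(N)$ is therefore that of $g(L_nM)$ for some passive monomial $M$. Frozen monomials commute with everything, and $g$-vectors determine simple modules. So
\[
NF\simeq L_nMF'
\]
for coprime frozen monomials $F,F'$, where we take $M$ without frozen factors. A frozen variable dividing $F$ must divide $[L_n]$. By Lemma \ref{div} it then divides the class of every composition factor of $L_nX_0$, which contradicts (\ref{head}). So $F$ is trivial and $N\simeq L_nMF'$.

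In case (a) we get in the same way that $NF$ is a cluster monomial for some frozen $F$. By unique factorization in $K$, so is $N$. \kraj

\section{Additional consequences}\label{s6}

Let $p$ be a prime. The \emph{graded decomposition numbers} express the dual canonical basis in the dual $p$-canonical basis. They are bar-invariant elements of $\mathbb N[q,q^{-1}]$. The transposed matrix expresses the classes of the indecomposable objects of $\U$ in the canonical basis \cite[Section 2]{wi}. We write $L_n^0$ and $L_n^p$ for the modules of Theorem \ref{t1} in the two characteristics.

\begin{corollary}\label{c1}
For every Kronecker seed and every passive monomial $M$, the reduction of $L_n^0M$ modulo $p$ has the composition factors
\[
L^p_{n-2j}\,C^jM\qquad\text{for those $j$ with }d^p_{n,j}=1,
\]
each occurring once. Cluster monomials remain simple. In types $A_5$ and $D_4$ this gives the whole decomposition matrix, and every graded decomposition number is $0$ or $1$.
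\end{corollary}

\proof The ungraded statement follows from Theorem \ref{t1} and (\ref{dec}), and completeness from Theorem \ref{t2}. A bar-invariant element of $\mathbb N[q,q^{-1}]$ with value $1$ at $q=1$ is equal to $1$. \kraj

\begin{corollary}\label{c2}
Let $\g$ be of type $A$, $D$ or $E$, and let $p$ be any prime. The $p$-canonical basis equals the canonical basis if and only if $\g$ has type $A_n$ with $n\le4$. For every other type there is no integer $m\geq 1$ such that all canonical basis elements are classes of objects defined over $\Z[1/m]$.
\end{corollary}

\proof For $A_n$ with $n\le4$ the cluster monomials span $K$, so the bases agree by Proposition \ref{mc}; see \cite{mcn}. Every other Dynkin diagram contains $A_5$ or $D_4$. These types have Kronecker seeds, and $L^0_p$ is reducible modulo $p$ because $\chi_p^0\ne\chi_p^p$.

Suppose that $m$ exists, and take a prime $p\nmid m$. Reducing the objects modulo $p$, we see that each of the two bases expands in the other with coefficients in $\mathbb N[q,q^{-1}]$. So the bases are equal, a contradiction. \kraj

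\begin{corollary}\label{c3}
In types $A_5$ and $D_4$, the decomposition matrix of $R(\beta)$ is the identity whenever all coefficients of $\beta$ are less than $2p$. In type $A_5$ it is not the identity for
\[
\beta=p\,(\alpha_1+2\alpha_2+2\alpha_3+2\alpha_4+\alpha_5).
\]
\end{corollary}

\proof If $n<p$, then $\chi_n^p=\chi_n^0$. So for the first claim it suffices to show that the weight $\gamma$ of $L$ has a coefficient at least $2$. Suppose not. Then $R(\gamma)$ is nonnegatively graded. So $L$ is concentrated in degree zero, and dots and crossings of adjacent colors act on it by zero. Hence two adjacent colors appear in the same order in all words of $L$.

The Mackey filtration \cite{kl} of the restriction of $L\circ L$ to $R(\gamma)\otimes R(\gamma)$ has one piece for each decomposition $\gamma=\gamma'+\gamma''$. This piece is nonzero only if $L$ has words of both shapes $(\gamma',\gamma'')$ and $(\gamma'',\gamma')$. Then no edge joins the supports of $\gamma'$ and $\gamma''$, and the piece lies in degree $-(\gamma'',\gamma'')$. This degree is negative unless $\gamma''=0$. By Frobenius reciprocity, every endomorphism of $LL$ of degree zero is a scalar. This contradicts Lemma \ref{sym}.

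For the second claim, Leclerc \cite{le} found a simple module in characteristic zero of weight $\alpha_1+2\alpha_2+2\alpha_3+2\alpha_4+\alpha_5$ that is not real. By Theorem \ref{t2} it is $L^0_nM$ with $n\ge1$. The simple module $L^0_{np}M^p$ has weight $\beta$. It is reducible modulo $p$, because $p$ divides $\binom{np}{1}$. \kraj

For $p=2$ this is the weight of the counterexample in \cite{wi}. By \cite[Theorem 3.7]{wi}, Corollary \ref{c3} also shows that every prime occurs as torsion in the stalks or costalks of intersection cohomology complexes of orbit closures for a single quiver, of type $A_5$.

\end{document}
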